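\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}^1}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\title[A One Variable Proof]
{A One Variable Proof of the Double Shuffle Relations for $p$-adic
Multiple Zeta Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

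\begin{document}

\begin{abstract}
We reprove the theorem of Besser and Furusho that $p$-adic multiple zeta
values satisfy the double shuffle relations. The proof takes place on the
projective line. It deduces the series shuffle product formulas from those
for finite harmonic sums by computing two residues.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The aim of this paper is a short proof of the double shuffle relations for
the $p$-adic multiple zeta values of Furusho~\cite{F1}. These relations were
first established by Besser and Furusho~\cite{BF}.

For an index $\kk=(k_1,\ldots,k_m)$ of positive integers, consider the
multiple polylogarithm and the multiple harmonic sum
\[
\Li_\kk(z)=\sum_{0<n_1<\cdots<n_m}\frac{z^{n_m}}{n_1^{k_1}\cdots n_m^{k_m}},
\qquad
H_\kk(n)=\sum_{0<n_1<\cdots<n_m\le n}\frac{1}{n_1^{k_1}\cdots n_m^{k_m}}.
\]
The index is \emph{admissible} if $k_m>1$. In that case $\zeta_p(\kk)$ is
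obtained by continuing $\Li_\kk(z)$ to $z=1$ by Coleman integration.
The double shuffle relations compare two ways of multiplying these numbers.
One of them, the iterated integral shuffle product, comes straight from the
definition. The other is the series shuffle product, whose first case is
\begin{equation}\label{first}
\zeta_p(k_1)\zeta_p(k_2)=\zeta_p(k_1,k_2)+\zeta_p(k_2,k_1)+\zeta_p(k_1+k_2).
\end{equation}
The finite sums $H_\kk(n)$ obviously multiply in this way, and over the real
numbers one concludes by letting $n\to\infty$. In $\mathbf{Q}_p$ there is no
such limit.

Besser and Furusho get around this with a two variable identity. They
continue it over the surface $\mathcal{M}_{0,5}$, by Coleman integration in
several variables~\cite{Be}, and then to the normal bundles of five boundary
divisors, by a higher dimensional theory of tangential basepoints. Furusho
and Jafari~\cite{FJ} extended this method to the regularized relations.
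The theorem also follows from the $p$-adic pentagon equation of
\"Unver~\cite{U} together with Furusho's theorem that the pentagon implies
double shuffle~\cite{F3}. A further proof goes through mixed Tate motives
(see \cite[\S3]{F2}).

Our proof uses only the basic properties of Coleman functions of one
variable, which are listed in \S\ref{sec:coleman} and are the foundation of
the definition of $\zeta_p(\kk)$ itself. Everything else is proved here. No
surface, Tannakian category or cohomology theory appears.

The idea is to make use of the $p$-adic divergence of harmonic sums. If $q$
is a power of $p$, then
\begin{equation}\label{toy}
H_1(\lfloor n/q\rfloor)=qH_1(n)-\sum_{m\le n,\ q\nmid m}\frac qm .
\end{equation}
The last sum is $p$-adically bounded in $n$ and $H_1(n)$ is not, so the left
side determines the coefficient of $H_1(n)$. We generalize \eqref{toy} to all
indices (Proposition~\ref{key}) by taking residues, at $0$ and at $1$, in the
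Frobenius equation for multiple polylogarithms. The left side of the
resulting formula obeys the series shuffle product. Unboundedness forces the
coefficients on the right to respect that product too (Lemma~\ref{rigid}).
Finally, the coefficient of $H_1(n)$ contains enough information to recover
the product formula for the $\zeta_p(\kk)$ (Lemma~\ref{central}). This gives
Theorem~\ref{main} and Corollary~\ref{maincor}, for every prime $p$ and all
admissible indices. The regularized relations of \cite{FJ} take a few more
lines (Remark~\ref{regular}).

The closest earlier work is that of Jarossay~\cite{J1,J2}. The idea of
carrying the series shuffle product from harmonic sums to $p$-adic periods
through the Frobenius equation is his. From his explicit formulas for
Frobenius he derives in \cite{J2} the \emph{adjoint} relations, which concern
$\Phi^{-1}B\Phi$ instead of the generating series $\Phi$ of the
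$\zeta_p(\kk)$. He asks in \cite{J1} whether the adjoint relations imply the
usual ones, and Anzawa~\cite{An} has shown that they do in the presence of a
further family of relations. We need neither the explicit formulas nor the
adjoint relations. The step that replaces them is the residue computation of
\S\ref{sec:residue}. The origins of the other ingredients are indicated where
they occur.

\section{Coleman functions and multiple polylogarithms}\label{sec:coleman}

This section fixes notation and reviews the definition of $\zeta_p(\kk)$. We
work over $\Cp$ with a fixed branch of the logarithm.

Put $t_0=z$ and $t_1=1-z$. For $x\in\{0,1\}$, let $\cO_x$ be the ring of
power series in $t_x$ converging for $|t_x|<1$. Let $\cR_x\supset\cO_x$ be the
ring of Laurent series converging on some annulus $r<|t_x|<1$. The function
$\log t_x$ is transcendental over $\cR_x$, and the kernel of $d/dz$ on
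$\cR_x[\log t_x]$ is $\Cp$. We use the following properties of the ring $\cC$
of Coleman functions on $\PP-\{0,1,\infty\}$ (see \cite[Ch.~IV--V]{Co} and the
review in \cite[\S2.1]{F1}).
\begin{enumerate}
\item[(C1)] $\cC$ contains the overconvergent functions, and
$d/dz:\cC\to\cC$ is surjective with kernel $\Cp$.
\item[(C2)] Each $f\in\cC$ has an expansion in $\cR_x[\log t_x]$ for $x=0,1$.
Expansion respects sums, products and derivatives.
\item[(C3)] If $f\in\cC$ and $q$ is a power of $p$, then the Frobenius
pullback $f(z^q)$ lies in $\cC$. Its expansions are obtained by substitution.
\end{enumerate}
The \emph{constant term at $x$} is the ring homomorphism
$\cO_x[\log t_x]\to\Cp$ which sends $t_x$ and $\log t_x$ to $0$.

\begin{nota}
Let $\cV=\Cp\langle\langle A,B\rangle\rangle$, where $A$ and $B$ have degree
$1$. Write $X[u]$ for the coefficient of a word $u$ in $X$. Analytic notions
are understood one coefficient at a time. For instance, a sequence $X(n)$ is
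\emph{bounded} if $\sup_n|X(n)[u]|<\infty$ for each $u$. Products of bounded
sequences are bounded. So is the inverse of a bounded sequence whose degree
$0$ part is $1$.

Put $y_k=A^{k-1}B$ and $y_\kk=y_{k_m}\cdots y_{k_1}$, and let
\[
\cW=\Cp\oplus\cV B=\Cp\langle\langle y_1,y_2,\ldots\rangle\rangle .
\]
Then $\cV=\cW\oplus\cV A$. The projection $\pi:\cV\to\cW$ satisfies
$\pi(XX')=X\pi(X')$ for $X\in\cW$ and $X'\in\cV$.
\end{nota}

Put
\[
w=\frac{z}{1-z},\qquad \theta=z\frac{d}{dz}=w(1+w)\frac{d}{dw}.
\]
Both rings $\cO_x[\log t_x]$ are stable under integration against $dz/z$ and
$dz/(1-z)$. Integrating degree by degree, we therefore find a unique
$L\in\cC\langle\langle A,B\rangle\rangle$ with
\begin{equation}\label{KZ}
\theta L=(A+wB)L
\end{equation}
whose constant term at $0$ is $1$. Its expansions have coefficients in
$\cO_x[\log t_x]$. The coefficient $L[y_\kk]$ is the $p$-adic multiple
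polylogarithm $\Li_\kk(z)$ of \cite{F1}. (Our $B$ is the negative of the one
used there.)

\begin{defn}
Let $\Phi\in\cV$ be the constant term of $L$ at $1$. For admissible $\kk$ the
\textbf{$p$-adic multiple zeta value} is $\zeta_p(\kk)=\Phi[y_\kk]$.
\end{defn}

This is the definition adopted in \cite{BF}. It agrees with the limit of
$\Li_\kk(z)$ at $z=1$ taken in \cite{F1}.

\begin{lem}\label{local}
Put $N=\Phi^{-1}B\Phi$. The expansions of $L$ at $0$ and at $1$ have the form
\[
P(z)\,e^{A\log z}\qquad\text{and}\qquad Q(z)\,e^{-N\log(1-z)},
\]
where $P$ has coefficients in $\cO_0$, $Q$ has coefficients in $\cO_1$,
$P(0)=1$ and $Q(1)=\Phi$. Moreover
\begin{equation}\label{PQ}
\theta P=(A+wB)P-PA,\qquad \theta Q=(A+wB)Q-wQN .
\end{equation}
\end{lem}

\begin{proof}
Let $\ell=\log(1-z)$. On $\cO_1[\ell]$ the derivation $\partial/\partial\ell$
commutes with $\theta$, so $\partial L/\partial\ell$ is again a solution of
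\eqref{KZ}. Hence it equals $-LN'$ for a constant $N'\in\cV$. It follows that
$L=Qe^{-N'\ell}$, where $Q$ is the coefficient of $\ell^0$ in $L$, so that
$Q(1)=\Phi$. Now \eqref{KZ} becomes $\theta Q=(A+wB)Q-wQN'$. The pole at $z=1$
on the right must cancel, which gives $B\Phi=\Phi N'$, that is, $N'=N$. The
argument at $0$ is the same.
\end{proof}

\section{The Frobenius equation}\label{sec:frob}

In this section we compare $L(z^q)$ with $L(z)$, where $q>1$ is a power of
$p$. Up to normalization the result is the well known Frobenius structure of
\eqref{KZ} (see \cite{De}, \cite[\S2]{F2}, \cite{U}, \cite[\S2.1]{J1}). We
include a direct proof.

Let $\cO^\dagger$ be the ring of power series in $w$ with radius of
convergence greater than $1$. Each of its elements is analytic outside a disc
$|1-z|\le r$ with $r<1$. So $\cO^\dagger$ is contained in $\cC$, in $\cO_0$ and
in $\cR_1$. The polynomial
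\[
h=\frac{1-z^q}{(1-z)^q}=(1+w)^q-w^q
\]
lies in $1+pw\Z[w]$. Therefore $\log h$ and $w_q:=z^q/(1-z^q)=w^q/h$ belong to
$\cO^\dagger$.

Since $N$ equals $B$ plus terms of higher degree, we have
$\cV=\Cp\langle\langle A,N\rangle\rangle$. Let $\tau=\tau_q$ be the
automorphism of $\cV$ given by the substitution
\[
\tau(A)=qA,\qquad \tau(N)=qN .
\]
It acts on $\cV$-valued functions through their values.

\begin{prop}\label{frob}
There is a series $G\in\cO^\dagger\langle\langle A,B\rangle\rangle$ such that
\[
P(z^q)=G\,\tau(P),\qquad Q(z^q)\,e^{-N\log h}=G\,\tau(Q).
\]
\end{prop}

\begin{proof}
We first construct $G$, with $G|_{w=0}=1$, and $b\in\cV$ such that
\begin{equation}\label{eqG}
\theta G=q(A+w_qB)\,G-G\,(qA+wb).
\end{equation}
Denote parts of degree $d$ by a superscript $(d)$, and start with $G^{(0)}=1$
and $b^{(0)}=0$. In degree $d\ge1$ the equation reads
\[
w(1+w)\frac{dG^{(d)}}{dw}+wb^{(d)}
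=q[A,G^{(d-1)}]+qw_qBG^{(d-1)}-w\sum_{0<i<d}G^{(i)}b^{(d-i)} .
\]
By induction the right side $S(w)$ is known, has coefficients in
$\cO^\dagger$, and vanishes at $w=0$. Take $b^{(d)}=-S(-1)$. Then
$S-wb^{(d)}$ vanishes at $0$ and $-1$, so it is divisible by $w(1+w)$ over
$\cO^\dagger$. Let $G^{(d)}$ be the primitive of the quotient which vanishes
at $0$. Integration preserves the radius of convergence, so the induction
continues.

Let $\tau'$ be the substitution $A\mapsto qA$, $B\mapsto b$. By \eqref{KZ}
and \eqref{eqG}, both $L(z^q)$ and $G\,\tau'(L)$ solve
$\theta X=q(A+w_qB)X$. They have coefficients in $\cC$, by (C1) and (C3), so
by (C1) they differ by a constant right factor. Their constant terms at $0$
are both $1$, hence $L(z^q)=G\,\tau'(L)$.

Expanding this equality at $0$ gives $P(z^q)=G\,\tau'(P)$. Expanding it at
$1$, where $\log(1-z^q)=\log h+q\ell$ with $\ell=\log(1-z)$, gives
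\[
Q(z^q)\,e^{-N\log h}\,e^{-qN\ell}=G\,\tau'(Q)\,e^{-\tau'(N)\ell}.
\]
The coefficients of $\ell^0$ show that $Q(z^q)e^{-N\log h}=G\,\tau'(Q)$. After
we cancel this invertible factor, the coefficients of $\ell$ show that
$\tau'(N)=qN$. Thus $\tau'=\tau$.
\end{proof}

\section{Residues and multiple harmonic sums}\label{sec:residue}

We now turn Proposition~\ref{frob} into an identity for harmonic sums. Put
\[
Y(t)=1+\sum_{k\ge1}y_kt^{-k},\qquad H(n)=Y(n)\cdots Y(2)Y(1)\in\cW,
\]
with $H(0)=1$. Then $H(n)[y_\kk]=H_\kk(n)$. Since $L\equiv P$ modulo $\cV A$,
the power series of the $\Li_\kk$ give
\begin{equation}\label{PH}
\frac{P(z)}{1-z}\equiv\sum_{n\ge0}H(n)z^n \pmod{\cV A}.
\end{equation}
Here and below, a congruence between Laurent series is meant term by term.

We shall take residues against the forms
\[
\omega_n=\frac{dz}{z^{n+1}(1-z)}\qquad(n\ge0).
\]
One has $\res_0(w^j\omega_n)=\binom nj$. This is the classical link between
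series in $w$ and Mahler expansions; the same change of variable is applied
to $p$-adic multiple zeta values in \cite{FJar}. We need a noncommutative
version. Put $a=\tau(A)$ and $b=\tau(B)$, and define $M_j(n)\in\cV$ by
\[
M_0(n)=1,\qquad M_j(n)=(j+b)^{-1}(n+1-j-a)\,M_{j-1}(n).
\]

\begin{lem}\label{binom}
\begin{enumerate}
\item Let $(x,\Lambda,I)$ be either $(0,\tau(P),\cV A)$ or
$(1,\tau(Q),\cV N)$. Then for all $j,n\ge0$,
\[
\res_x(w^j\Lambda\,\omega_n)\equiv M_j(n)\res_x(\Lambda\,\omega_n)\pmod I .
\]
\item For each word $u$ of degree $d$ there is a constant $c$ such that
$|M_j(n)[u]|\le c\,j^d$ for all $j\ge1$ and $n\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Applying $\tau$ to \eqref{PQ} gives $\theta\Lambda\equiv(a+wb)\Lambda$
modulo the left ideal $I$. Hence, for $j\ge1$,
\[
d\bigl(w^jz^{-n-1}\Lambda\bigr)\equiv
\bigl((j+b)w^j-(n+1-j-a)w^{j-1}\bigr)\Lambda\,\omega_n \pmod I .
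\]
An exact form has no residue, so the claim follows by induction on $j$.

(2) First regard $a$ and $b$ as free variables. The coefficient in $M_j(n)$
of a word with $r$ letters $a$ and $s$ letters $b$ is a sum of terms
\[
\pm\frac{m}{j!}\cdot\frac{1}{i_1\cdots i_s},\qquad 1\le i_1,\ldots,i_s\le j,
\]
where $m$ is the product $n(n-1)\cdots(n-j+1)$ with $r$ factors omitted. For
each $e\ge1$ with $p^e\le j$, at least $\lfloor j/p^e\rfloor-r$ of the
remaining factors are divisible by $p^e$. Comparing with
$v_p(j!)=\sum_e\lfloor j/p^e\rfloor$ we get $|m/j!|\le j^r$. So the coefficient
has absolute value at most $j^{r+s}$. The series $a$ and $b$ have no part of
degree $0$, so only the finitely many words in $a,b$ with $r+s\le d$
contribute to $M_j(n)[u]$.
\end{proof}

The next proposition is the promised generalization of \eqref{toy}.

\begin{prop}\label{key}
Put $D=D_q=\Phi\,\tau(\Phi)^{-1}$. There are a bounded sequence $U(n)\in\cW$
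and a series $Y'(t)=1+\sum_{k\ge1}y'_kt^{-k}$, where $y'_k\in\cW$ has only
terms of degree at least $k$, such that
\[
H(\lfloor n/q\rfloor)=U(n)\,Y'(n)\cdots Y'(2)Y'(1)\qquad(n\ge0)
\]
and $y'_1=q\,\pi(D)^{-1}y_1\,\pi(D)$.
\end{prop}

\begin{proof}
Write $G=\sum_jg_jw^j$ with $g_j\in\cV$. Each coefficient of $g_j$ decays
geometrically in $j$. By Lemma~\ref{binom}(2) the sum
\[
F(n)=\sum_{j\ge0}g_jM_j(n)\in\cV
\]
converges and is bounded in $n$. In both cases of Lemma~\ref{binom}(1) we get
\begin{equation}\label{resG}
\res_x(G\Lambda\,\omega_n)\equiv F(n)\res_x(\Lambda\,\omega_n)\pmod I,
\end{equation}
where the residue on an annulus is the coefficient of $dt_x/t_x$. Indeed,
residues may be taken term by term, because each coefficient of $\sum g_jw^j$
converges uniformly on the circles $|t_x|=r$ with $r<1$ close to $1$. Also,
the ideals $\cV A$ and $\cV N=\cV B\Phi$ are closed under limits.

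We evaluate \eqref{resG} using Proposition~\ref{frob}. Take $x=0$. By
\eqref{PH}, the coefficient of $z^n$ in $P(z^q)/(1-z)$ is congruent to
$H(\lfloor n/q\rfloor)$, and that in $\tau(P)/(1-z)$ is congruent to
$\tau(H(n))$. Therefore
\begin{equation}\label{at0}
H(\lfloor n/q\rfloor)\equiv F(n)\,\tau(H(n))\pmod{\cV A}.
\end{equation}
Now take $x=1$. We have $G\,\tau(Q)\equiv Q(z^q)$ modulo $\cV N$. Both
$Q(z^q)$ and $\tau(Q)$ are analytic on the disc $|1-z|<1$, where $\omega_n$ has
only a simple pole at $1$, with residue $-1$. So \eqref{resG} says that
$\Phi\equiv F(n)\tau(\Phi)$ modulo $\cV B\Phi$. Multiplying on the right by
$\Phi^{-1}$ we obtain
\begin{equation}\label{at1}
F(n)D^{-1}\in1+\cV B\subset\cW .
\end{equation}

From $B=\Phi N\Phi^{-1}$ we get $\tau(B)=qD^{-1}BD$, and so
\begin{equation}\label{conj}
D\tau(y_k)D^{-1}=q^kDA^{k-1}D^{-1}B\in\cW .
\end{equation}
Write the right side of \eqref{at0} as
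$\bigl(F(n)D^{-1}\bigr)\bigl(D\tau(H(n))D^{-1}\bigr)D$. The first two factors
lie in $\cW$, by \eqref{at1} and \eqref{conj}. Applying $\pi$ therefore turns
\eqref{at0} into the equality
\[
H(\lfloor n/q\rfloor)=F(n)D^{-1}\cdot D\tau(H(n))D^{-1}\cdot\pi(D).
\]
This is the assertion, with
\[
U(n)=F(n)D^{-1}\pi(D),\qquad y'_k=\pi(D)^{-1}\,D\tau(y_k)D^{-1}\,\pi(D).
\]
The formula for $y_1'$ is the case $k=1$ of \eqref{conj}.
\end{proof}

\section{The harmonic coproduct}\label{sec:coproduct}

This section contains two elementary lemmas on the coproduct which encodes
the series shuffle product (see Racinet~\cite{R}). In the complex setting
this coproduct is related to multiplicative convolution in \cite{DT}, and to
the difference equation of harmonic sums in \cite{M}.

Let $\Delta:\cW\to\cW\,\widehat\otimes\,\cW$ be the degree preserving algebra
homomorphism with
\[
\Delta(y_k)=y_k\otimes1+1\otimes y_k+\sum_{0<i<k}y_i\otimes y_{k-i}.
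\]
An element $X$ is \emph{group-like} if its degree $0$ part is $1$ and
$\Delta X=X\otimes X$. It is \emph{primitive} if
$\Delta X=X\otimes1+1\otimes X$. The definition of $\Delta$ says that $Y(t)$ is
group-like. Hence every $H(n)$ is group-like.

\begin{lem}\label{rigid}
Let $Y'(t)=1+\sum_{k\ge1}y'_kt^{-k}$, where $y'_k\in\cW$ has only terms of
degree at least $k$, and put $H'(n)=Y'(n)\cdots Y'(1)$. Suppose that
$U(n)H'(n)$ is group-like for all $n$, where $U(n)\in\cW$ is a bounded sequence.
Then $Y'(t)$ is group-like. In particular $y'_1$ is primitive.
\end{lem}

\begin{proof}
By hypothesis
\[
R(n):=\Delta(H'(n))\bigl(H'(n)\otimes H'(n)\bigr)^{-1}
=\Delta(U(n))^{-1}\bigl(U(n)\otimes U(n)\bigr),
\]
so $R(n)$ is bounded. Suppose that $\Delta Y'(t)-Y'(t)\otimes Y'(t)$ is not
zero, and let $c(t)$ be its nonzero part of lowest degree. From $R(0)=1$ and
\[
R(n)=\Delta(Y'(n))\,R(n-1)\,\bigl(Y'(n)\otimes Y'(n)\bigr)^{-1}
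\]
we see that $R(n)=1+c(1)+\cdots+c(n)$ up to terms of higher degree. Taking
differences shows that $c(n)$ is bounded. But $c(t)$ is a nonzero polynomial
in $1/t$ without constant term, so $c(p^e)$ is unbounded as $e\to\infty$. This
is a contradiction. The last statement follows by taking the coefficient of
$1/t$.
\end{proof}

The second lemma removes a conjugation. It is an easy relative of results of
Enriquez and Furusho~\cite{EF} and of Anzawa~\cite{An}, which serve a similar
purpose.

\begin{lem}\label{central}
Let $X\in\cW$ have degree $0$ part $1$, and suppose that $X^{-1}y_1X$ is
primitive. Then $\Delta X=\Omega\cdot(X\otimes X)$, where $\Omega$ is a power
series in $y_1\otimes1$ and $1\otimes y_1$ with degree $0$ part $1$.
\end{lem}

\begin{proof}
Put $\Omega=\Delta(X)(X\otimes X)^{-1}$ and
$\varepsilon=\Delta y_1=y_1\otimes1+1\otimes y_1$. The hypothesis reads
$\Delta(X)^{-1}\varepsilon\,\Delta(X)=(X\otimes X)^{-1}\varepsilon\,(X\otimes X)$.
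So $\Omega$ commutes with $\varepsilon$, that is,
\begin{equation}\label{comm}
(y_1\otimes1)\Omega=\Omega(y_1\otimes1)+\Omega(1\otimes y_1)-(1\otimes y_1)\Omega .
\end{equation}
Suppose that $\Omega$ contains a term $u\otimes v$, with $u,v$ words in the
$y_k$, in which $u$ is not a power of $y_1$. Among such terms of the same
total degree, choose one for which $u$ begins with the longest run of letters
$y_1$. The term $y_1u\otimes v$ occurs on the left of \eqref{comm}. To occur on
the right, it must come from a term of $\Omega$ whose first word is $y_1u$, or
is $y_1u$ with a final $y_1$ deleted. Neither word is a power of $y_1$, and
both begin with a longer run than $u$. This contradicts the choice of $u$.
The second tensor factor is treated in the same way.
\end{proof}

\section{The double shuffle relations}\label{sec:final}

In this section we assemble the proof. Let $\ba=(a_1,\ldots,a_k)$ and
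$\bb=(b_1,\ldots,b_l)$ be indices. As in \cite{BF}, let $Sh^{\leqslant}(k,l)$ be
the set of surjections $\sigma:\{1,\ldots,k+l\}\to\{1,\ldots,m\}$, with $m$
arbitrary, which are strictly increasing on $\{1,\ldots,k\}$ and on
$\{k+1,\ldots,k+l\}$. Let $\sigma(\ba,\bb)$ be the index whose $i$-th entry is
the sum of the entries of $(a_1,\ldots,a_k,b_1,\ldots,b_l)$ in the positions
$\sigma^{-1}(i)$. Multiplying out $\Delta(y_{c_m})\cdots\Delta(y_{c_1})$ shows
that, for every $X\in\cW$,
\begin{equation}\label{dual}
(\Delta X)[y_\ba\otimes y_\bb]
=\sum_{\sigma\in Sh^{\leqslant}(k,l)}X[y_{\sigma(\ba,\bb)}].
\end{equation}
If $\ba$ and $\bb$ are admissible, so is each $\sigma(\ba,\bb)$.

\begin{thm}[Besser--Furusho]\label{main}
For all admissible indices $\ba$ and $\bb$,
\[
\zeta_p(\ba)\,\zeta_p(\bb)
=\sum_{\sigma\in Sh^{\leqslant}(k,l)}\zeta_p(\sigma(\ba,\bb)).
\]
\end{thm}

\begin{proof}
Let $q=p^e$ with $e\ge1$. Since $H(\lfloor n/q\rfloor)$ is group-like,
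Proposition~\ref{key} and Lemma~\ref{rigid} show that
$\pi(D_q)^{-1}y_1\pi(D_q)$ is primitive.

Now let $e\to\infty$. The automorphism $\tau_q$ multiplies a word of length $i$
in $A$ and $N$ by $q^i$. Hence $\tau_q(\Phi)\to1$ and $D_q\to\Phi$. Being
primitive is a closed condition, so $\pi(\Phi)^{-1}y_1\pi(\Phi)$ is primitive.
By Lemma~\ref{central},
\begin{equation}\label{final}
\Delta(\pi(\Phi))=\Omega\cdot\bigl(\pi(\Phi)\otimes\pi(\Phi)\bigr),
\end{equation}
where $\Omega$ is a series in $y_1\otimes1$ and $1\otimes y_1$ with degree $0$
part $1$.

Compare the coefficients of $y_\ba\otimes y_\bb$ in \eqref{final}. By
admissibility, neither $y_\ba$ nor $y_\bb$ begins with $y_1$. So on the right
only the term $1$ of $\Omega$ contributes, and we get
$\zeta_p(\ba)\zeta_p(\bb)$. On the left we get the required sum, by
\eqref{dual}.
\end{proof}

The case $k=l=1$ is \eqref{first}. For the next statement, regard $y_\ba$ and
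$y_\bb$ as words in $A$ and $B$. If $\ba$ and $\bb$ are admissible, each shuffle
$u$ of these two words begins with $A$ and ends with $B$. Thus $u=y_{I_u}$ for
a unique admissible index $I_u$.

\begin{cor}[Besser--Furusho]\label{maincor}
For all admissible indices $\ba$ and $\bb$ the double shuffle relation
\[
\sum_{\sigma\in Sh^{\leqslant}(k,l)}\zeta_p(\sigma(\ba,\bb))
=\sum_u\zeta_p(I_u)
\]
holds, where $u$ runs over the shuffles of $y_\ba$ and $y_\bb$, counted with
multiplicity.
\end{cor}

\begin{proof}
For words $v,v'$ in $A$ and $B$ one has $L[v]\,L[v']=\sum_uL[u]$, summed over
the shuffles of $v$ and $v'$. Indeed, by \eqref{KZ} and induction on the
degree the two sides have the same derivative, and they have the same
constant term at $0$. Taking constant terms at $1$ gives
$\zeta_p(\ba)\zeta_p(\bb)=\sum_u\zeta_p(I_u)$, which is
\cite[Corollary~3.46]{F1}. Now apply Theorem~\ref{main}.
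\end{proof}

\begin{rem}\label{regular}
Formula \eqref{final} also covers the divergent case. The algebra
homomorphism $\rho:\cW\to\Cp[[y_1]]$ with $\rho(y_k)=y_1^k/k!$ commutes with
$\Delta$. Put $\Gamma=\rho(\pi(\Phi))$. Applying $\rho\otimes\rho$ to
\eqref{final} gives $\Delta\Gamma=\Omega\cdot(\Gamma\otimes\Gamma)$. Therefore
$\Phi_*=\Gamma^{-1}\pi(\Phi)$ is group-like.

It remains to identify $\Gamma$. We have $L[B^n]=(-\log(1-z))^n/n!$, so
$\Phi[y_1^n]=0$ for $n\ge1$. It follows that
$\Gamma^{-1}=\sum_{n\ge0}\Phi_*[y_1^n]\,y_1^n$ and $\Phi_*[y_1]=0$. Also
$\Phi_*[y_n]=\zeta_p(n)$ for $n\ge2$. Under the series shuffle product the
words $y_1^n$ and $y_n$ multiply as the elementary symmetric functions and
the power sums do. Newton's formula then gives
\[
\Phi_*=\exp\Bigl(\sum_{n\ge2}\frac{(-1)^{n-1}}{n}\,\zeta_p(n)\,y_1^n\Bigr)\pi(\Phi).
\]
The statement that this series is group-like is Racinet's form \cite{R} of the
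regularized series shuffle relations. Thus we also recover the theorem of
Furusho and Jafari~\cite{FJ}.
\end{rem}

\end{document}
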